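# Exponentially accurate purification, dilution and channel reversal for ensembles of mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Purification and dilution turn $n$ copies of an unknown mixed state into $\Lambda n$ copies of a purer or noisier state. The global trace-norm error is known to vanish when the rate $\Lambda$ lies below a threshold. We prove that it can be made exponentially small in $n$ at every such rate, uniformly over compact sets of states, and that in all nontrivial cases it cannot decay faster. The upper bound is an instance of a general theorem: for real-analytic families of states with full-rank targets, exponential accuracy costs nothing in rate. This covers the reversal of any invertible channel and state conversion under any compact Lie group symmetry. Above the threshold, we find the exact asymptotic minimax risk of purification and dilution in every finite dimension.

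## I. Introduction

The effect of noise on an ensemble of identically prepared systems can be undone by giving up some of the systems. For depolarising noise this is called purification [1,2]. Dilution is the opposite exchange, of purity for copies. If the output is to replace an ideal ensemble in any later protocol, the appropriate figure of merit is the trace-norm distance between the *joint* output state and the product target.

Bowles, Guţă and Adesso [3] studied this figure of merit for qubits with mixed targets. Using local asymptotic normality (LAN), they showed that the risk tends to zero below a threshold rate, and computed its limit above the threshold. They later found the threshold for reversing any invertible channel on qudits with nondegenerate spectrum [4], leaving open the risk at higher rates. Kazi and Marvian [5] expressed the qubit thresholds through the right logarithmic derivative Fisher information and gave explicit protocols. Yamaguchi and Tajima [6] determined the vanishing-error rate between arbitrary states under a compact Lie group symmetry. Fei and Wang [7] found the limiting fidelity for cloning mixed qudits.

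These results say that the error below the threshold tends to zero. Methods based on LAN inherit its polynomial error bounds [8], and to our knowledge no exponential bound was available up to the threshold. In general it is not clear whether prescribing a speed of convergence lowers a conversion rate [9].

We show that here it does not. Our main result, Theorem III.1, upgrades vanishing error in shrinking neighbourhoods to exponentially small error on fixed compact sets, with no loss of rate. We also prove exponential lower bounds, and extend the risk formula of [3] to qudits. Table I summarises the results.

| Problem | Earlier work | This paper |
|---|---|---|
| Purification and dilution below threshold | error $o(1)$ [3,5] | error $e^{-\Theta(n)}$, any dimension |
| Channel reversal below threshold | $o(1)$, nondegenerate spectrum [4] | $e^{-\Theta(n)}$, degeneracies allowed |
| Conversion under a symmetry, below threshold | $o(1)$ [6] | at most $e^{-cn}$, full-rank target |
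| Risk above threshold | qubits [3]; cloning fidelity [7] | exact trace-norm risk for qudits |

*Table I. Summary of results.*

The idea is to run an approximate protocol on many blocks of fixed size. The errors of the blocks accumulate, but their total effect on the characteristic function of the output is a known analytic factor. We cancel this factor by appending a few systems prepared by a classical procedure. The tools have precedents: characteristic functions on groups in the theory of asymmetry [10], appending and shuffling in sample amplification [11], and saddle-point local limit theorems [12].

Section II treats two auxiliary problems, one classical and one Gaussian. Section III contains the results for ensembles, and Section IV concludes. All proofs are in Appendix A. The letters $c,C$ denote positive constants, independent of the number of copies, which may change from line to line.

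## II. Classical correction and Gaussian conversion

### A. Classical case

Consider $NL$ independent trials with outcomes $0,\dots,D$, where $L$ is fixed and $N$ is large. The probabilities are

$$p_a(\eta)=p_a\,e^{\eta_a-A(\eta)},\qquad p_a>0,\quad \eta_0=0,$$

with unknown $\eta\in\mathbb R^D$ and normalising function $A$. Let $y\in\mathbb Z^D$ count the outcomes $1,\dots,D$. From $y$ we want to generate a random vector whose Laplace transform depends on $\eta$ in a prescribed way.

**Lemma II.1.** *Let $\psi(\eta,\xi)$ be holomorphic near $0\in\mathbb C^D\times\mathbb C^E$ and real for real arguments, with $\psi(\eta,0)=0$. Suppose that $\varphi=LA(\eta)+\psi$ has positive definite Hessian at $0$. Let $W\subset\mathbb R^E$ be a bounded open set containing $\nabla_\xi\psi(0)$. Then there are $c,\delta>0$ and Markov kernels $y\mapsto x\in\mathbb Z^E\cap NW$ such that*

$$\big|\mathbb E_\eta\, e^{\xi\cdot x}-e^{N\psi(\eta,\xi)}\big|\le e^{-cN}\tag{1}$$

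*for all large $N$, all real $|\eta|\le\delta$ and all complex $|\xi|\le\delta$.*

The function $e^{N\psi}$ need not itself be the Laplace transform of a positive measure.

### B. Quantum case

Let $\Phi(\nu,\alpha)$ be the one-mode thermal state with mean photon number $\nu>0$, displaced by $\alpha$. For fixed gains $g_e>0$ and unknown $h=(u,\alpha)$, consider the conversion

$$\mathcal N(u,V_1)\otimes\bigotimes_e\Phi(\nu_e,\alpha_e)\ \longmapsto\ \mathcal N(u,V_2)\otimes\bigotimes_e\Phi(\nu'_e,\sqrt{g_e}\,\alpha_e).\tag{2}$$

Here there are finitely many modes, and $\mathcal N$ is a normal distribution with positive definite covariance. Let $v_a$ be the eigenvalues of $V_2^{-1}V_1$, and put

$$v_a^\star=\max\{1,v_a\},\qquad \nu_e^\star=\max\{\nu'_e,\ g_e\nu_e+(g_e-1)_+\}.$$

Writing $\mathrm{Geo}(\nu)$ for the geometric law on $\{0,1,\dots\}$ with mean $\nu$, define

$$P^\star=\bigotimes_a\mathcal N(0,v_a^\star)\otimes\bigotimes_e\mathrm{Geo}(\nu_e^\star),\qquad P'=\bigotimes_a\mathcal N(0,1)\otimes\bigotimes_e\mathrm{Geo}(\nu'_e).\tag{3}$$

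**Theorem II.2.** *The minimax trace-norm risk of (2), over all channels, is $\|P^\star-P'\|_1$. The minimax risk over $|h|\le T$ converges to this value as $T\to\infty$.*

The one-mode problem was solved in [3,13]. Since the trace norm does not factorise, the joint problem needs a further argument.

## III. Exponentially accurate conversion of ensembles

Let $\Theta$ be a real-analytic manifold. Let $\theta\mapsto\rho_\theta$ and $\theta\mapsto\sigma_\theta$ be real-analytic families of finite-dimensional states. We assume that the first map is an injective immersion and that every $\sigma_\theta\in M(\mathbb C^d)$ has full rank. The inputs may have any rank. For $K\subset\Theta$ the minimax risk at rate $\Lambda>0$ is

$$R_n(K,\Lambda)=\inf_{Q}\sup_{\theta\in K}\big\|Q(\rho_\theta^{\otimes n})-\sigma_\theta^{\otimes\lfloor\Lambda n\rfloor}\big\|_1,$$

where $Q$ ranges over quantum channels.

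Call $\Lambda$ *locally achievable* at $\theta_0$ if, in an analytic chart, some channels $Q_n$ satisfy

$$\big\|Q_n(\rho_{\theta_0+u/\sqrt n}^{\otimes n})-\sigma_{\theta_0+u/\sqrt n}^{\otimes\lfloor\Lambda n\rfloor}\big\|_1\to0\quad\text{for each fixed }u.\tag{4}$$

Let $\Lambda_0(\theta_0)$ be the supremum of these rates. Condition (4) follows from the vanishing of the local maximum risk used in [3,4]. By definition, $R_n(K,\Lambda)$ cannot tend to zero if $\Lambda>\Lambda_0(\theta)$ at an interior point of $K$.

Our procedure has four steps. It depends on two fixed integers $J,k$ and a large integer $N$.

*Step 1: Localisation.* Measure a small fixed fraction of the inputs. Except with exponentially small probability, this places $\theta$ in a small fixed neighbourhood of a known point $\theta_0$.

*Step 2: Block conversion.* Apply a fixed channel to each of $NJ^2$ blocks of $k$ inputs. The channel only has to reproduce the low moments of the target approximately.

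*Step 3: Correction.* Measure $NJk$ further inputs and pass the counts through the kernel of Lemma II.1. Prepare $Nk$ additional outputs from a fixed list of states, in the numbers that the kernel returns.

*Step 4: Symmetrisation.* Permute all outputs uniformly at random.

**Theorem III.1.** *Let $K\subset\Theta$ be compact, and suppose that $\Lambda<\Lambda_0(\theta)$ for every $\theta\in K$. Then there is $c>0$ such that*

$$R_n(K,\Lambda)\le e^{-cn}\qquad\text{for all large }n.$$

Taking $\Theta$ to be a group orbit gives the following.

**Corollary III.2.** *Let a compact Lie group act on two finite-dimensional systems, and let $\sigma$ have full rank. Suppose that covariant channels convert copies of $\rho$ into copies of $\sigma$ at rate $\Lambda'$ with vanishing error. Then at every rate $\Lambda<\Lambda'$, covariant channels do so with exponentially small error.*

This applies to the rates of [6] for full-rank targets, and to the qubit rates of [5] for mixed targets.

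Now let the input be completely unknown. Thus $\Theta$ is an open set of full-rank states and $\sigma=f(\rho)$, with $f$ real-analytic. For complex matrices put

$$\mathrm{Cov}_\rho(X,Y)=\mathrm{tr}\,\rho XY-\mathrm{tr}\,\rho X\ \mathrm{tr}\,\rho Y,\qquad \mathrm{Var}_\rho(X)=\mathrm{Cov}_\rho(X^\dagger,X).$$

Define $X^\sharp$, up to scalars, by $\mathrm{tr}\,X^\sharp H=\mathrm{tr}[X\,f'(\rho)H]$ for all traceless $H$.

**Lemma III.3.** *The threshold is*

$$\Lambda_0(\rho)=\inf_{X:\ \mathrm{Var}_\rho(X^\sharp)>0}\frac{\mathrm{Var}_{f(\rho)}(X)}{\mathrm{Var}_\rho(X^\sharp)}.\tag{5}$$

For channel reversal with nondegenerate spectra, (5) is the threshold of [4] in coordinate-free form. We include a proof because degenerate states are needed here.

In the next two theorems, $K$ is a compact set of states with nonempty interior, on which both $\rho$ and $f(\rho)$ have full rank.

**Theorem III.4.** *Let $f$ be the inverse of a non-unitary channel that is invertible as a linear map. If $\Lambda<\Lambda_0(\rho)$ for all $\rho\in K$, then for large $n$*

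$$e^{-Cn}\le R_n(K,\Lambda)\le e^{-cn}.\tag{6}$$

Finally, purification ($\lambda>1$) and dilution ($0<\lambda<1$) correspond to

$$f(\rho)=\lambda\rho+(1-\lambda)\mathbf 1/d.$$

Let $p_i$ be the eigenvalues of $\rho$, and $q_i=\lambda p_i+(1-\lambda)/d$ those of the target. Set $V(p)=(p_a\delta_{ab}-p_ap_b)_{a,b<d}$ and $\kappa=\lambda^2\Lambda$.

**Theorem III.5.** *For every $d\ge2$ and $\lambda>0$,*

$$\Lambda_0(\rho)=\frac1{\lambda^2}\min_i\frac{q_i}{p_i}.\tag{7}$$

**Case 1: Exact conversion.** *If $\lambda\le1$ and $\Lambda\le1$, the risk is zero.*

**Case 2: Exponentially small risk.** *Otherwise, if $\Lambda<\min_K\Lambda_0$, then (6) holds.*

**Case 3: Constant risk.** *Let $p_1>\dots>p_d>0$ and $q_d>0$. Let $K_n$ be the ball of radius $n^{-1/2+\epsilon}$ about $\rho$, with $\epsilon>0$ sufficiently small. For every $\Lambda$,*

$$\lim_{n\to\infty}R_n(K_n,\Lambda)=\|P^\star-P'\|_1.$$

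*Here $v_a$ are the eigenvalues of $\kappa V(q)^{-1}V(p)$, and (3) has one mode for each $i<j$, with*

$$\nu'_{ij}=\frac{q_j}{q_i-q_j},\qquad \nu^\star_{ij}=\nu'_{ij}+\frac{\max\{0,\ \kappa p_i-q_i,\ \kappa p_j-q_j\}}{q_i-q_j}.\tag{8}$$

*The limit is positive exactly when $\Lambda>\Lambda_0(\rho)$.*

For a qubit with Bloch length $r$, Eq. (7) gives

$$\Lambda_0^{\rm pur}=\frac{1-\lambda r}{\lambda^2(1-r)},\qquad \Lambda_0^{\rm dil}=\frac{1+\lambda r}{\lambda^2(1+r)},$$

in agreement with [5]. These differ from the expressions printed in [3], where the amplitude gain of the quantum mode is taken to be $\lambda\sqrt\Lambda$. The normalisation of the displacement depends on the eigenvalue gap, which makes this gain $\sqrt{\lambda\Lambda}$.

## IV. Conclusions

Below the threshold rate, the optimal error of purification, dilution and channel reversal is $e^{-\Theta(n)}$, apart from the trivial case where it is zero. The upper bound holds for all analytic families with full-rank targets. Above the threshold, the risk of purification and dilution is an explicit distance between two classical product distributions.

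We have not determined the optimal exponent, and our constants are not explicit. Targets without full rank also remain open, since Step 3 needs room to perturb the target in every direction.

## Appendix A: Proofs

### Proof of Lemma II.1

Put $s=D+E$, $\mu=\nabla\varphi(0)$ and $\varphi_0(v)=\varphi(v)-\mu\cdot v$. By Taylor's theorem there are $\beta\in(0,1)$ and $\gamma>0$ with

$$\mathrm{Re}\,\varphi_0(\alpha+it)\le\varphi_0(\alpha)-\gamma|t|^2\qquad(\alpha,t\in 2I),\tag{A1}$$

where $I=[-\beta,\beta]^s$. In particular $\varphi_0$ is convex on $I$. Choose a smooth even cutoff $0\le\chi\le1$, supported in $2I$ and equal to one on $I$. For $j\in\mathbb Z^s$ define

$$w(j)=(2\pi)^{-s}\int\chi(t)\,e^{N\varphi(it)-it\cdot j}\,dt.$$

Then $w$ is real, its Fourier series is $\chi(t)e^{N\varphi(it)}$, and $\sum_jw(j)=1$.

*Approximation by a probability distribution.* Write $j'=j-N\mu$. Fix $\alpha_0\in(0,\beta)$ such that $\varphi_0(\alpha)\le\gamma\beta^2/2$ for real $|\alpha|\le\alpha_0$. If $|\alpha|\le\alpha_0$ and $\alpha\cdot j'\ge0$, then, uniformly in $\alpha$ and $j$,

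$$w(j)=(2\pi)^{-s}\int_I e^{N\varphi_0(\alpha+it)-(\alpha+it)\cdot j'}dt+O(e^{-N\gamma\beta^2/2}).\tag{A2}$$

To see this, discard the integral outside $I$ and shift the contour from $iI$ to $\alpha+iI$ by Stokes' theorem. By (A1), the integrand is at most $e^{-N\gamma\beta^2/2}$ on the discarded region and on the lateral faces.

Choose $\varrho>0$ so small that two conditions hold. Every real vector of length at most $\varrho$ equals $\nabla\varphi_0(\alpha)$ for some $|\alpha|\le\alpha_0$. The last $E$ coordinates of every point within $\varrho$ of $\mu$ lie in $W$.

If $|j'|\le\varrho N$, take $\alpha$ with $\nabla\varphi_0(\alpha)=j'/N$. Convexity gives $\alpha\cdot j'\ge0$. The integral in (A2) is real. After rescaling $t$ by $\sqrt N$, dominated convergence and (A1) show that it equals

$$e^{N\varphi_0(\alpha)-\alpha\cdot j'}N^{-s/2}\Big(\int_{\mathbb R^s} e^{-t\cdot\varphi''(\alpha)t/2}dt+o(1)\Big),$$

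uniformly in $\alpha$. This is positive for large $N$, so $w(j)\ge-e^{-cN}$.

If $|j'|>\varrho N$, take $\alpha=\alpha_1j'/|j'|$, with a fixed $\alpha_1\le\alpha_0$ so small that $\varphi_0(\alpha)\le\varrho\alpha_1/2$. Then (A2) gives $|w(j)|\le e^{-cN}$. Integration by parts also gives $|w(j)|\le CN^{2s+2}(1+|j|)^{-2s-2}$. The geometric mean of these two bounds has an exponentially small sum over $j$.

Let $\pi$ be the positive part of $w$, restricted to $|j'|\le\varrho N$ and normalised. We have shown that $\|\pi-w\|_1\le e^{-cN}$.

*The kernel.* Write $j=(y,x)$. Since $\varphi(\eta,0)=LA(\eta)$, the characteristic function of the $y$-marginal of $\pi$ is within $e^{-cN}$ of the multinomial one at $\eta=0$, on $[-\beta,\beta]^D$. On the rest of the torus both functions are exponentially small. Both laws have $O(N^D)$ atoms, so Fourier inversion shows that their $\ell^1$ distance is at most $e^{-cN}$.

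Take as kernel the conditional law of $x$ given $y$ under $\pi$. Where this is undefined, use a fixed point of $\mathbb Z^E\cap NW$. The joint law $\tilde\pi$ of $(y,x)$ at $\eta=0$ then satisfies $\|\tilde\pi-w\|_1\le e^{-cN}$.

*Complex arguments.* The holomorphic function

$$G(v)=\sum_j\tilde\pi(j)e^{v\cdot j}-e^{N\varphi(v)}$$

is bounded by $e^{CN}$ on a fixed neighbourhood of zero, and by $e^{-cN}$ on $iI$. For small $v=\alpha+it$ with $\alpha\neq0$, consider $\zeta\mapsto G(it+i\zeta\alpha/|\alpha|)$ on the lower half-disc of radius $\beta/2$. The two-constants theorem gives

$$|G(v)|\le e^{-cN\omega+CN(1-\omega)},$$

where $\omega$ is the harmonic measure of the diameter seen from $-i|\alpha|$. Since $\omega\to1$ as $\alpha\to0$, we get $|G|\le e^{-cN/2}$ on a fixed complex neighbourhood of zero. Finally,

$$\mathbb E_\eta e^{\xi\cdot x}-e^{N\psi(\eta,\xi)}=e^{-NLA(\eta)}G(\eta,\xi).$$

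As $A(0)=0$, this proves (1) for small $\delta$. ∎

### Proof of Theorem II.2

Choose classical coordinates in which $V_2=\mathbf 1$ and $V_1=\mathrm{diag}(v_a)$. Apply a quantum-limited attenuator or amplifier to each mode. Then add Gaussian noise to each mode or coordinate that is less noisy than its target. After removing the displacement, output and target are diagonal in the Fock basis, with laws $P^\star$ and $P'$. This proves the upper bound.

For the converse, suppose that for each $T$ some channel has risk at most $R$ on $|h|\le T$.

*Reduction to covariant maps.* Average the channel over displacements in that ball. The averaged channel has error at most $R$ at $h=0$. For each fixed displacement, its failure of covariance tends to zero in norm as $T\to\infty$.

Restrict the dual channels to the algebra $\mathcal A$ of continuous, compact-operator-valued functions of the classical variable that vanish at infinity. A pointwise weak-* cluster point $Q^*$ is a covariant completely positive contraction. We extend it normally to $\mathcal A^{**}$. For $M\in\mathcal A$ with $0\le M\le1$, the target expectation of $M$ at $h=0$ exceeds the output expectation by at most $R/2$.

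Only scalars are invariant under all displacements. Hence $Q^*(\mathbf 1)$ is a scalar at most one, and $Q^*$ maps each Weyl operator to a multiple of the corresponding input Weyl operator. By complete positivity, this multiplier is the characteristic function of a subnormalised state of a noise system [14]. Up to a factor at most one, the output is therefore the state of

$$x+z,\qquad \sqrt{g_e}\,a_e+\sqrt{1-g_e}\,b_e\ \ \ (g_e<1),\qquad \sqrt{g_e}\,a_e+\sqrt{g_e-1}\,b_e^\dagger\ \ \ (g_e>1).$$

For $g_e=1$ the mode undergoes a classical random displacement. The noise variables may be correlated with each other.

*The test.* Let $B$ be the set of classical values $x$ and photon numbers $l=(l_e)$ at which the density of $P'$ exceeds that of $P^\star$. Its indicator is an increasing limit of elements of $\mathcal A$, so

$$P'(B)-\Pr(B)\le R/2,$$

where $\Pr$ is the output law. The logarithm of the ratio of the two densities is

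$$\text{const}-\frac12\sum_a\Big(1-\frac1{v_a^\star}\Big)x_a^2-\sum_e l_e\log\frac{\nu_e^\star(1+\nu'_e)}{\nu'_e(1+\nu_e^\star)}.$$

So $B$ is convex and symmetric in $x$, and decreasing in each $l_e$. It depends only on coordinates with $v_a^\star>1$ or $\nu_e^\star>\nu'_e$.

Averaging each noise mode over its phase does not change $\Pr(B)$. The noise then becomes a mixture of product states. Each has a definite $z$, and each noise mode is in a Fock state or, for $g_e=1$, has a definite displacement modulus.

For such a product state the output coordinates are independent. Each photon number is stochastically larger than $\mathrm{Geo}(g_e\nu_e+(g_e-1)_+)$, its law for vacuum noise. For $g_e\ne1$ this is the stochastic ordering lemma of [3,13]; it also follows from the majorisation theorem of [15]. For $g_e=1$ it is Ky Fan's inequality.

By Anderson's inequality [16], a centred Gaussian measure of a symmetric convex set cannot increase under translation. Hence $\Pr(B)$ is largest for $z=0$ and vacuum noise, where it equals $P^\star(B)$. Therefore

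$$R\ge2\big(P'(B)-P^\star(B)\big)=\|P^\star-P'\|_1.\qquad∎$$

### Proof of Theorem III.1

We need two lemmas. Write $\widehat X=\sum_lX^{(l)}$ for the sum of a one-body operator over all systems.

**Lemma A.1.** *If $Y$ is a permutation-invariant operator on $(\mathbb C^d)^{\otimes m}$, then*

$$\|Y\|_1\le(m+1)^{d^2-1}\sup_{U\in U(d)}|\mathrm{tr}\,YU^{\otimes m}|.$$

*Proof.* By Schur–Weyl duality, $Y=\bigoplus_\mu Y_\mu\otimes\mathbf 1_{m_\mu}$, where $Y_\mu$ acts on an irreducible representation $\pi_\mu$ of dimension $d_\mu$ and multiplicity $m_\mu$. Schur orthogonality gives

$$m_\mu Y_\mu=d_\mu\int \mathrm{tr}(YU^{\otimes m})\,\pi_\mu(U)^\dagger\,dU.$$

Take trace norms and use $\sum_\mu d_\mu^2=\binom{m+d^2-1}{m}\le(m+1)^{d^2-1}$. ∎

**Lemma A.2.** *Let $\Lambda'>0$ be locally achievable at $\theta_0$, and put $k'=\lfloor\Lambda'k\rfloor$. There are channels $\Gamma_k$ from $k$ inputs to $k'$ outputs such that $\omega_\theta=\Gamma_k(\rho_\theta^{\otimes k})$ satisfies, at $\theta=\theta_0$ and for all matrices $X,Y$,*

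$$\begin{aligned}
\mathrm{tr}\,\omega_\theta\widehat X&=k'\,\mathrm{tr}\,\sigma_\theta X+o(k),\\
\partial_\theta\,\mathrm{tr}\,\omega_\theta\widehat X&=k'\,\partial_\theta\,\mathrm{tr}\,\sigma_\theta X+o(k),\\
\mathrm{Cov}_{\omega_\theta}(\widehat X,\widehat Y)&=k'\,\mathrm{Cov}_{\sigma_\theta}(X,Y)+o(k).
\end{aligned}$$

*Proof.* Take $\theta_0=0$ and continue both families holomorphically. Positivity forces $\partial_a\rho$ to vanish when compressed to $\ker\rho_0$. Hence $\partial_a\rho=L_a\rho_0+\rho_0L_a$ for Hermitian $L_a$ with $\mathrm{tr}\,\rho_0L_a=0$. For complex $w$ and $L_w=\sum w_aL_a$, we get

$$\rho_w=(1+L_w)\rho_0(1+L_w)+O(|w|^2).$$

The Cauchy–Schwarz inequality gives $\|\rho_w\|_1\le1+C|w|^2$, and the same holds for $\sigma_w$.

Let $Q_k$ satisfy (4), and let $Y_k$ be operators of bounded norm. The functions

$$u\mapsto\mathrm{tr}\,Y_k\big(Q_k(\rho_{u/\sqrt k}^{\otimes k})-\sigma_{u/\sqrt k}^{\otimes k'}\big)\tag{A3}$$

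are then holomorphic and uniformly bounded on the complex unit ball. They tend to zero for real $u$. By Montel's theorem and the identity theorem, their derivatives at zero also tend to zero.

To handle collective observables we truncate. Put $\Sigma=\sigma_0^{\otimes k'}$. Let $F_a=\widehat X_a/\sqrt{k'}$, where the $X_a$ form a Hermitian basis of the matrices with $\mathrm{tr}\,\sigma_0X=0$. Each mixed moment of the $F_a$ in $\Sigma$ is bounded uniformly in $k$. Let $\Pi$ be the spectral projection of $G=\sum F_a^2$ onto $[0,t^2]$, and define

$$\mathcal P(\omega)=\Pi\omega\Pi+\mathrm{tr}[(1-\Pi)\omega]\,\Sigma.$$

For fixed $t$, both $\mathcal P^*(F_a)=\Pi F_a\Pi$ and $\mathcal P^*(F_aF_b)$ have bounded norm, so (A3) applies to them.

It remains to compare truncated and untruncated moments in the target. Use the inner product $\langle A,B\rangle=\mathrm{tr}\,\Sigma A^\dagger B$ and its norm. Since $F_a^2\le G$ and $1-\Pi\le G/t^2$,

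$$\|F_a(1-\Pi)\|^2\le t^{-2}\,\mathrm{tr}\,\Sigma G^2,\qquad \|(1-\Pi)F_a\|^2\le t^{-2}\,\mathrm{tr}\,\Sigma F_aGF_a.$$

Thus $\|\mathcal P^*(F_a)-F_a\|=O(1/t)$ and $\mathrm{tr}\,\Sigma[\mathcal P^*(F_aF_b)-F_aF_b]=O(1/t)$, uniformly in $k$.

The $u$-derivative of $\sigma_{u/\sqrt k}^{\otimes k'}$ at zero is $\Sigma\,\widehat\ell/\sqrt k$, where $\ell=\sigma_0^{-1}\partial\sigma$ has mean zero. The norm of $\widehat\ell^{\,\dagger}/\sqrt k$ is bounded. So truncation also changes the $u$-derivative of the mean of $F_a$ by $O(1/t)$.

Take $\Gamma_k=\mathcal P\circ Q_k$ and let $t\to\infty$ sufficiently slowly with $k$. The means of $F_a$, their $u$-derivatives and the second moments then agree with the target up to $o(1)$. Rescaling gives the claim. ∎

We now prove the theorem in a neighbourhood of a point $\theta_0$. Fix $\Lambda<\Lambda_1<\Lambda'$ with $\Lambda'$ locally achievable at $\theta_0$.

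*Coordinates.* Let $D=\dim\Theta$. As $\rho_\theta$ is an immersion, there are Hermitian $B_a$ with $\mathrm{tr}\,B_a\partial_b\rho=\delta_{ab}$ at $\theta_0$. For small $\varepsilon$, the operators $(1+\varepsilon B_a)/(D+1)$, $1\le a\le D$, and their complement form a measurement with strictly positive probabilities. Its natural parameter $\eta$, as in Section II A, is an analytic chart centred at $\theta_0$. We use this chart from now on; the conclusions of Lemma A.2 do not depend on the chart.

Put $E=d^2-1$. Choose linearly independent full-rank states $\tau_0,\dots,\tau_E$ whose average is $\sigma_{\theta_0}$. Let $X_1,\dots,X_E$ be the Hermitian matrices with $\mathrm{tr}\,\tau_jX_i=\delta_{ij}$ for $0\le j\le E$, and set

$$Z(\xi)=\mathbf 1+\sum_{i=1}^E(e^{\xi_i}-1)X_i.$$

Every matrix $U$ near $\mathbf 1$ equals $zZ(\xi)$, where $z=\mathrm{tr}\,\tau_0U$ and $ze^{\xi_i}=\mathrm{tr}\,\tau_iU$.

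With $\omega_\eta$ from Lemma A.2, define

$$a(\eta,\xi)=\log\mathrm{tr}\,\sigma_\eta Z(\xi),\qquad b_k(\eta,\xi)=\log\mathrm{tr}\,\omega_\eta Z(\xi)^{\otimes k'}.$$

These are holomorphic near zero, real for real arguments, and zero at $\xi=0$. At $\xi=0$,

$$\partial_{\xi_i}b_k=\mathrm{tr}\,\omega_\eta\widehat X_i,\qquad \partial_{\xi_i}\partial_{\xi_j}b_k=\mathrm{Cov}_{\omega_\eta}(\widehat X_i,\widehat X_j)-\mathrm{tr}\,\omega_\eta\widehat{X_iX_j}+\delta_{ij}\,\mathrm{tr}\,\omega_\eta\widehat X_i.$$

The same identities hold for $k'a$, with $\sigma_\eta^{\otimes k'}$ in place of $\omega_\eta$. By Lemma A.2, all first and second derivatives of $k'a-b_k$ at the origin are $o(k)$.

*Choice of $J$ and $k$.* Set

$$L=Jk,\qquad \psi=ka+J^2(k'a-b_k),\qquad W=\Big\{x:\ x_i>0,\ \sum_i x_i<k\Big\}.$$

For fixed $J$, the Hessian of $(LA+\psi)/k$ at the origin converges as $k\to\infty$ to

$$\begin{pmatrix}JA''&a_{\eta\xi}\\ a_{\xi\eta}&a_{\xi\xi}\end{pmatrix}.\tag{A4}$$

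Both $A''$ and $a_{\xi\xi}$ are nonsingular multinomial covariance matrices. Fix $J$ so large that (A4) is positive definite and $(J^2\Lambda'+1)/(J^2+J)>\Lambda_1$.

Each component of $\nabla_\xi\psi(0)/k$ tends to $1/(E+1)$. We can therefore fix $k$ so large that Lemma II.1 applies and

$$\frac{J^2k'+k}{(J^2+J)k}>\Lambda_1.\tag{A5}$$

*The error.* Carry out Steps 2–4 with the block channel $\Gamma_k$. In Step 3, prepare $x_i$ copies of $\tau_i$ for $i\geq1$, and $x_0=Nk-\sum_{i\ge1}x_i$ copies of $\tau_0$. This consumes $N(J^2+J)k$ inputs and produces $m=N(J^2k'+k)$ outputs.

The blocks and the measured systems are independent, and permutations commute with $U^{\otimes m}$. So the output $\Omega_\eta$ satisfies

$$\mathrm{tr}\,\Omega_\eta U^{\otimes m}=\big(\mathrm{tr}\,\omega_\eta U^{\otimes k'}\big)^{NJ^2}\ \mathbb E_\eta\prod_{i=0}^E(\mathrm{tr}\,\tau_iU)^{x_i}.\tag{A6}$$

For a unitary $U=zZ(\xi)$ near $\mathbf 1$, we have $|z|\le1$. Since $ma=NJ^2b_k+N\psi$,

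$$\mathrm{tr}\,(\Omega_\eta-\sigma_\eta^{\otimes m})U^{\otimes m}=z^m e^{NJ^2b_k}\big(\mathbb E_\eta e^{\xi\cdot x}-e^{N\psi}\big).$$

Shrink the neighbourhood of $(\eta,\xi)=0$ until $J^2|b_k|\le c/2$, with $c$ from (1). The right side is then at most $e^{-cN/2}$ in modulus. Multiplying $U$ by a phase does not change this modulus, so the bound holds on an open neighbourhood of the scalar unitaries.

A full-rank state $\tau$ has $|\mathrm{tr}\,\tau U|=1$ only for scalar $U$. Outside that neighbourhood, compactness therefore gives $|\mathrm{tr}\,\tau_iU|\le1-c$ and $|\mathrm{tr}\,\sigma_\eta U|\le1-c$ for small $\eta$. The first factor in (A6) has modulus at most one. Hence both (A6) and $(\mathrm{tr}\,\sigma_\eta U)^m$ are exponentially small there.

Lemma A.1 now gives $\|\Omega_\eta-\sigma_\eta^{\otimes m}\|_1\le e^{-cN}$ on a fixed neighbourhood of $\theta_0$. By (A5), discarding surplus inputs and outputs yields rate $\Lambda_1$ for all large $n$.

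*Localisation.* Cover $K$ by finitely many such neighbourhoods, and let $\Lambda_2>\Lambda$ be the smallest of their rates. By injectivity and compactness, $\|\rho_\theta-\rho_{\theta'}\|_1$ metrises $K$, and the cover has a positive Lebesgue number in this metric.

Perform tomography on a fraction $\varepsilon$ of the inputs, where $(1-\varepsilon)\Lambda_2>\Lambda$. By Hoeffding's inequality, this selects a member of the cover containing $\theta$, except with probability $e^{-cn}$. Apply the corresponding channel to the remaining inputs. ∎

### Proof of Corollary III.2

Vanishing error at a positive rate forces every group element that fixes $\rho$ to fix $\sigma$. So the orbit of $\rho$, a compact analytic manifold, parametrises both families. Covariance gives (4) at every point of the orbit. Apply Theorem III.1 and average the resulting channel over the group, which does not increase the maximum risk. ∎

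### Proof of Lemma III.3

*Converse.* Write $\sigma=f(\rho)$, let $\Lambda'$ be locally achievable, and take $\Gamma_k$ from Lemma A.2. Put $Y=\Gamma_k^*(\widehat X)$. The Kadison–Schwarz inequality gives

$$\mathrm{Var}_{\rho^{\otimes k}}(Y)\le k'\,\mathrm{Var}_\sigma(X)+o(k).$$

Let $Z=X^\sharp-\mathrm{tr}\,\rho X^\sharp$. Differentiate $\mathrm{tr}\,\rho^{\otimes k}Y$ in the complex traceless direction $\rho Z^\dagger$. Lemma A.2 gives

$$\mathrm{tr}\,\rho^{\otimes k}\widehat Z^\dagger Y=k'\,\mathrm{Var}_\rho(X^\sharp)+o(k).$$

By Cauchy–Schwarz, the squared modulus of the left side is at most $k\,\mathrm{Var}_\rho(X^\sharp)\,\mathrm{Var}_{\rho^{\otimes k}}(Y)$. Letting $k\to\infty$ yields $\Lambda'\,\mathrm{Var}_\rho(X^\sharp)\le\mathrm{Var}_\sigma(X)$.

*Achievability.* We follow [4], using LAN in the following form [4,8]. Let $\rho$ have eigenvalues $p_1>\dots>p_d>0$. For some $\epsilon>0$, there are channels converting $(\rho+H/\sqrt n)^{\otimes n}$ into

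$$\mathcal N\big((H_{aa})_{a<d},V(p)\big)\otimes\bigotimes_{i<j}\Phi\Big(\frac{p_j}{p_i-p_j},\frac{H_{ji}}{\sqrt{p_i-p_j}}\Big)\tag{A7}$$

and back, with trace-norm error tending to zero uniformly over traceless Hermitian $H$ with $\|H\|\le n^\epsilon$. Equivalently, (A7) has fields indexed by Hermitian $X$ modulo scalars, with means $\mathrm{tr}\,HX$ and covariance $\mathrm{Cov}_\rho$.

Suppose first that $\rho$ and $\sigma$ have nondegenerate spectra. The target has local parameter $\sqrt\Lambda f'(\rho)H+o(1)$. The required Gaussian conversion is given, on Weyl operators, by

$$\mathsf W(X)\mapsto \mathsf W(\sqrt\Lambda X^\sharp)\,e^{-[\mathrm{Var}_\sigma(X)-\Lambda\mathrm{Var}_\rho(X^\sharp)]/2}.$$

This map is a channel exactly when the bracket is nonnegative for all complex $X$ [4,14]. Composing with the LAN channels gives (4).

For degenerate spectra, choose states $\tau,\tau'$ such that $(1-\varepsilon)\rho+\varepsilon\tau$ and $(\sigma-\varepsilon\tau')/(1-\varepsilon)$ are nondegenerate for small $\varepsilon>0$. Mix each input with $\tau$ before the conversion, and each output with $\tau'$ afterwards, in both cases with weight $\varepsilon$. This reduces the problem to a nondegenerate one in which $X^\sharp$ is multiplied by $(1-\varepsilon)^{-2}$. The variances are positive definite modulo scalars, so any $\Lambda$ strictly below (5) remains admissible for small $\varepsilon$. ∎

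### Proof of Theorem III.4

The upper bound is Theorem III.1. For the lower bound, note that $f$ is not a positive map. Otherwise the channel would be an affine bijection of the state space, and by the Wigner–Kadison theorem and complete positivity it would be unitary.

Choose a state $\rho_1$ and a unit vector $v$ with $\langle v|f(\rho_1)|v\rangle=-\gamma<0$. Take $\rho_0$ in the interior of $K$, and put $\rho_t=\rho_0+t(\rho_1-\rho_0)$. Then $\rho_t\in K$ for $|t|\le\delta$, for some $0<\delta<1$.

Let a channel have maximum risk $R$ on $K$, and let $\omega_t$ be the state of its first output system on input $\rho_t^{\otimes n}$. Then

$$P(t)=\langle v|\omega_t-f(\rho_t)|v\rangle$$

is a polynomial of degree at most $n$. It satisfies $|P|\le R$ on $[-\delta,\delta]$, while $P(1)\ge\gamma$. Chebyshev's bound on the growth of polynomials gives $\gamma\le R\,(2/\delta)^n$. ∎

### Proof of Theorem III.5

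Here $X^\sharp=\lambda X$. Since $\mathrm{Var}_\rho(X)=\min_{z\in\mathbb C}\mathrm{tr}\,\rho(X-z)^\dagger(X-z)$, we have

$$\mathrm{Var}_{f(\rho)}(X)\ge\Big(\min_i\frac{q_i}{p_i}\Big)\mathrm{Var}_\rho(X).\tag{A8}$$

Equality holds for $X=|j\rangle\langle i|$, where $i$ attains the minimum and $j\ne i$. Lemma III.3 gives (7).

**Case 1.** Depolarise each input and discard the surplus.

**Case 2.** The upper bound is Theorem III.1. For $\lambda>1$, the lower bound is Theorem III.4.

It remains to treat $\Lambda>1$, so that $m=\lfloor\Lambda n\rfloor>n$ for large $n$. Take a nontrivial segment $\rho_t\in K$, $|t|\le\delta$. Choose a Hermitian contraction $X$ with $\mathrm{tr}\,Xf(\rho_t)=a+bt$ and $b\ne0$. The expectation of $X^{\otimes m}$ is $(a+bt)^m$ in the target, and a polynomial of degree at most $n<m$ in the output. A monic polynomial of degree $m$ has supremum at least $2(\delta/2)^m$ on $[-\delta,\delta]$. Hence the risk is at least $2(|b|\delta/2)^m$.

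**Case 3.** Apply (A7) to the input and to the target, whose local parameter is $\lambda\sqrt{m/n}\,H$. The eigenvalue gaps satisfy $q_i-q_j=\lambda(p_i-p_j)$. After rescaling the classical input, we obtain problem (2) with

$$V_1=\kappa V(p),\qquad V_2=V(q),\qquad g_{ij}=\lambda\Lambda,\qquad \nu_{ij}=\frac{p_j}{p_i-p_j}.$$

Substituting these into the definition of $\nu^\star$ gives (8).

Composing the optimal Gaussian channel with the LAN channels shows that $\limsup R_n(K_n,\Lambda)\le\|P^\star-P'\|_1$. Conversely, the LAN channels turn any qudit procedure into a Gaussian one on each fixed ball $|h|\le T$, increasing the risk by $o(1)$. Letting $T\to\infty$ in Theorem II.2 gives the matching lower limit.

If $\Lambda\le\Lambda_0$, then $\kappa p_i\le q_i$ for all $i$, and (A8) for diagonal $X$ gives $v_a\le1$. Thus $P^\star=P'$. If $\Lambda>\Lambda_0$, then $\nu^\star_{ij}>\nu'_{ij}$ for some mode, and the limit is positive. ∎
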